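\documentclass[amsmath,amssymb]{revtex4}

\begin{document}

\title{Maximal entanglement induced by a two-mode thermal field of arbitrary temperature}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Two atoms coupled to a two-mode thermal field by a nondegenerate two-photon transition are shown to reach a Bell state, to any accuracy and in a time independent of the temperature, when only their frequencies are tuned. With a one-photon transition every such scheme needs a time growing at least as the square root of the mean photon number. For ground-state atoms the best attainable negativity is found exactly, and it tends to one as the temperature rises. For identical atoms of fixed frequency and bounded interaction times, the nondegenerate process yields a negativity arbitrarily close to $3\sqrt3/8$ at infinite temperature. From incoherent initial states the degenerate process yields strictly less at every detuning, and the one-photon process yields none.
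\end{abstract}

\maketitle

A thermal field can entangle two atoms that do not interact with each other. M.~Kim et al.~\cite{Kim} demonstrated this for a one-photon transition, and L.~Zhou et al.~\cite{Zhou} for a degenerate two-photon transition. E.~Bashkirov~\cite{Bash} treated the nondegenerate two-photon transition. For mean photon numbers $\bar n\le1$ he found numerically that it can outperform the other two, that it fails for two excited atoms, and that a thermal excitation probability of about $0.09$ destroys the effect. Later studies increased the entanglement through atomic coherence~\cite{Hu}, a direct dipole coupling~\cite{Dipole} or, for one mode, a detuning~\cite{Zhang,Bash20}. In Ref.~\cite{Bash20} the detuned one-photon process was found to be better than the degenerate one.

Nearly maximal entanglement with a thermal mode is known in other settings. S.-B.~Zheng and G.-C.~Guo~\cite{ZG} obtained it from dispersive one-photon exchange, which needs a time $t\gg\sqrt{\bar n}/g$ for coupling constant $g$. The gate of A.~S{\o}rensen and K.~M{\o}lmer~\cite{SM} uses coherent driving. J.~Agust\'i et al.~\cite{Agusti} used filtered thermal light and a cold waveguide; at a fixed bandwidth their entanglement degrades at high temperature. A.~de~Oliveira Junior et al.~\cite{Ath} studied the entanglement obtainable from a bath when joint energy-conserving unitaries are allowed.

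Here we prove that the nondegenerate process gives nearly maximal entanglement in a time that does not depend on the temperature, without a drive, a cold reservoir or a direct coupling. We also prove that the one-photon process cannot do so, and we rank the three processes at infinite temperature. Two ingredients are known: adiabatic passage into the dark singlet state, used for an empty cavity by C.~Marr et al.~\cite{Marr}, and the photon-number dependence of dispersive multiphoton couplings, studied by M.~Ayyash and S.~Ashhab~\cite{AA}. We make no dispersive approximation.

We use the model of Ref.~\cite{Bash} (lossless cavity, rotating-wave approximation, no Stark shifts), but allow each atom a piecewise smooth detuning $\Delta_i(t)$ from resonance. With $\hbar=1$,
\begin{equation}
H=\sum_{i=1}^2\Big[\tfrac12\Delta_i(t)\sigma_i^z+g\,(L\sigma_i^++L^\dagger\sigma_i^-)\Big].
\end{equation}
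Here $L=\hat a_1\hat a_2$ for the nondegenerate process, $L=\hat a^2$ for the degenerate one and $L=\hat a$ for the one-photon one. Initially the field is uncorrelated with the atoms, and the Fock state $|n\rangle$ has weight $p_n=\prod_j\bar n_j^{n_j}/(1+\bar n_j)^{n_j+1}$. The atomic levels are $|\pm\rangle$, and $|\Psi^\pm\rangle=(|+,-\rangle\pm|-,+\rangle)/\sqrt2$. We call a mixture of the four states $|\pm,\pm\rangle$ \emph{incoherent}. All initial states of Ref.~\cite{Bash} are of this kind.

Let $n\pm1$ denote $n$ with the photons of one transition added or removed. The states
$$|+,+;n-1\rangle,\quad|+,-;n\rangle,\quad|-,+;n\rangle,\quad|-,-;n+1\rangle$$
span an invariant block. Put $a=\|L|n\rangle\|^2$ and $b=\|L^\dagger|n\rangle\|^2$. If $a=0$, we keep the first state as a fictitious uncoupled one. We identify the block with the space of two spins with total spin $\mathbf J$. Comparison of matrix elements gives
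\begin{equation}\label{block}
H_n=\tfrac12(\Delta_1\sigma_1^z+\Delta_2\sigma_2^z)+\Omega J_x-v\,(J_xJ_z+J_zJ_x),\qquad
\Omega=g(\sqrt b+\sqrt a),\quad v=g(\sqrt b-\sqrt a).
\end{equation}
Only the last term, whose norm is $v$, couples the spins. For the one-photon process $v\to0$ as $n\to\infty$. For the nondegenerate process
$$a=n_1n_2,\qquad b=(n_1+1)(n_2+1),\qquad M\equiv b-a=n_1+n_2+1,$$
and $v\ge g$ for all $n$ by the Cauchy--Schwarz inequality. This difference underlies our results.

Within a block, the trace over the field removes the coherences between different values of $J_z$. This is an average over common rotations about $z$, so it preserves separability and the singlet population. For an incoherent initial state, the atomic state $\rho$ is then obtained by averaging over the blocks. We denote this average by $\langle\cdot\rangle$.

We measure entanglement by the negativity $\varepsilon=\|\rho^\Gamma\|_1-1$, where $\Gamma$ is partial transposition~\cite{Peres,Horodecki}. It is convex, and equals $1$ for a Bell state. For incoherent initial states~\cite{Kim,Bash},
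\begin{equation}\label{neg}
\varepsilon=\max\Big\{0,\sqrt{(D-A)^2+4|E|^2}-A-D\Big\},
\end{equation}
where $A$ and $D$ are the populations of $|+,+\rangle$ and $|-,-\rangle$, and $E=\langle+,-|\rho|-,+\rangle$. For arbitrary states,
\begin{equation}\label{tools}
\varepsilon(\rho)\ge2\langle\Psi^-|\rho|\Psi^-\rangle-1,\qquad
|\varepsilon(\rho)-\varepsilon(\rho')|\le2\|\rho-\rho'\|_1 .
\end{equation}
The first inequality holds because $\frac12-|\Psi^-\rangle\langle\Psi^-|^\Gamma$ is a rank-one projector. The second follows from $\|Z^\Gamma\|_1\le2\|Z^\Gamma\|_2=2\|Z\|_2\le2\|Z\|_1$. In particular, an error of norm $d$ in a state vector changes $\varepsilon$ by at most $4d$.

We can now state the results. All constants implied by $O(\cdot)$ are absolute.

\medskip
(I) \emph{Nondegenerate process.} Let $\bar n_1,\bar n_2\ge0$ and $0<\eta\le1/2$. Put
\begin{equation}
t_\eta=\frac{6+\ln(9/\eta)}{\eta g},\qquad \zeta=\eta^2\ln\frac1\eta,\qquad
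Q=\frac{\bar n_1\bar n_2}{(1+\bar n_1)(1+\bar n_2)} .
\end{equation}
For each of the initial states $|+,-\rangle$, $|-,+\rangle$ and $|+,+\rangle$ there are detunings that give $\varepsilon\ge1-O(\zeta)$ at all $t\ge t_\eta$. For $|-,-\rangle$ the same holds with $1$ replaced by
\begin{equation}\label{eQ}
\varepsilon_Q=\sqrt{Q^2+(1-Q)^2}-(1-Q),
\end{equation}
and no choice of detunings ever gives more than $\varepsilon_Q$.

(II) \emph{One-photon process.} For all detunings and all separable initial states,
\begin{equation}\label{speed}
\varepsilon(t)\le\frac{32\,gt}{\sqrt{1+\bar n}} .
\end{equation}

(III) \emph{Identical atoms of fixed frequency.} Let $\Delta_1=\Delta_2=\Delta$ be constant, and let each mode have mean photon number $\bar n$. Define
$$\mathcal E=\sup_{t_0<\infty}\ \limsup_{\bar n\to\infty}\ \sup\varepsilon(t),$$
where the inner supremum is over all $\Delta$, all $t\le t_0$ and all incoherent initial states. Then, for the three processes,
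\begin{equation}\label{rank}
\mathcal E_{\rm one}=0,\qquad
\frac12\le\mathcal E_{\rm deg}\le\frac{\sqrt{37}-1}{8}<\frac{3\sqrt3}{8}\le\mathcal E_{\rm nondeg}.
\end{equation}
Since $t_0$ is arbitrary, this ranking does not require equal coupling constants.
\medskip

The proofs use two standard estimates. The first is Theorem~3 of Ref.~\cite{JRS}. Let a twice continuously differentiable Hermitian matrix $H(t)$ have a simple eigenvalue at distance at least $G(t)>0$ from the others. A state that starts as its eigenvector ends with a component orthogonal to the final eigenvector of norm at most
\begin{equation}\label{ad}
\frac{\|\dot H\|}{G^2}\bigg|_{\rm start}+\frac{\|\dot H\|}{G^2}\bigg|_{\rm end}
+\int\bigg(\frac{\|\ddot H\|}{G^2}+7\frac{\|\dot H\|^2}{G^3}\bigg)dt .
\end{equation}
The second concerns the propagators $U,U'$ of two Hamiltonians with $H-H'=\dot F$ and $F(0)=0$. Integrating $\frac{d}{dt}(U'^\dagger U)=-iU'^\dagger\dot FU$ by parts gives
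\begin{equation}\label{av}
\|U-U'\|\le\max\|F\|\,\Big[1+\int(\|H\|+\|H'\|)\,dt\Big].
\end{equation}

Items 1--4 below treat the nondegenerate process for the various initial states. Item 5 treats the one-photon process, and items 6--8 treat fixed frequencies.

\medskip
1. Suppose first that the atoms start in $|+,-\rangle$; the state $|-,+\rangle$ follows by exchanging them. Put $N=\sqrt{(1+\bar n_1)(1+\bar n_2)}$. The thermal distribution satisfies
\begin{equation}\label{mom}
p_n\le N^{-2},\qquad\langle b^k\rangle\le(k!)^2N^{2k},
\end{equation}
the latter because $\langle(n_j+1)\cdots(n_j+k)\rangle=k!\,(1+\bar n_j)^k$. We bring the two frequencies together according to
\begin{equation}\label{sweep}
\Delta_1=gN+\delta,\qquad\Delta_2=gN+3\delta,\qquad\dot\delta=-\eta g\,\delta\sqrt{1+\delta/g}.
\end{equation}
The sweep starts at $\delta=gN/\eta$ and stops at $\delta=\eta g$, after which we set $\delta=0$. The solution is $\delta=g/\sinh^2[\eta g(t+t_1)/2]$ with $t_1>0$. For every $N$ its duration is therefore less than
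$$\frac{2}{\eta g}\,{\rm arsinh}\,\eta^{-1/2}\le\frac{\ln(9/\eta)}{\eta g}.$$

To bound the gap, write $\Delta=gN+2\delta$. The states $|+,+\rangle$, $|-,-\rangle$ and $|\Psi^-\rangle$ have diagonal energies $\Delta$, $-\Delta$ and $0$. They couple only to $|\Psi^+\rangle$, with matrix elements $g\sqrt{2a}$, $g\sqrt{2b}$ and $-\delta$. Hence
\begin{equation}\label{char}
\det(\mu-H_n)=(\mu^2-\delta^2)(\mu^2-\Delta^2)-2g^2(a+b)\mu^2+2g^2M\Delta\mu .
\end{equation}
This polynomial is negative on $[-\Delta,-\delta]$, positive at $0$, and equal to $-4g^2a\Delta^2\le0$ at $\Delta$. It thus has a root $\mu_1<-\Delta$, a root $\mu_2\in(-\delta,0)$ and a positive root. The fourth root is also positive, since the product of the roots is $\delta^2\Delta^2$. We follow $\mu_2$. Define
$$w=2+4b/N^2,\qquad\ell=g\min\{M/N,1/2\},\qquad X=\max\{\delta,\ell\}.$$
By (\ref{char}), a positive root obeys
$$w\Delta^2\mu^2\ge[\Delta^2+\delta^2+2g^2(a+b)]\mu^2\ge\delta^2\Delta^2+2g^2M\Delta\mu ,$$
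so $\mu\ge\delta/w$ and $\mu\ge2g^2M/(w\Delta)$. If $\delta\le gN/2$, the second bound gives $\mu\ge\ell/w$. If $\delta>gN/2$, then $X=\delta$. In both cases $\mu\ge X/w$. Also $\mu_2-\mu_1>gN+\delta\ge X$. We may therefore take $G=X/w$.

Since $\ell\le g/2$, we have $1+\delta/g\le2X/\ell$. Equation (\ref{sweep}) then gives
$$|\dot\delta|\le\eta gX\sqrt{2X/\ell},\qquad|\ddot\delta/\dot\delta|\le\tfrac32\eta g\sqrt{2X/\ell}.$$
Moreover, $\|dH_n/d\delta\|=2$ and $\int_0^\infty X^{-3/2}d\delta=3\ell^{-1/2}$. With $\delta$ as the integration variable, (\ref{ad}) is at most
$$\sqrt2\,(4w^2+9w^2+84w^3)\,\eta g/\ell .$$

It remains to identify the eigenvector at the two ends. At the start, $\|(H_n+\delta)|+,-\rangle\|=g\sqrt{a+b}$, and the other three eigenvalues are at least $\delta$ away from $-\delta$. So the component of $|+,-\rangle$ orthogonal to the eigenvector is at most $\eta\sqrt{2b}/N$. At the end, $\|H_n|\Psi^-\rangle\|=\eta g$, and the other eigenvalues are at least $\ell/w$ away from $0$. So the orthogonal component of $|\Psi^-\rangle$ is at most $\eta gw/\ell$. Adding the three errors, we find that block $n$ misses the singlet with probability
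\begin{equation}\label{miss}
d_n^2=O(\eta^2g^2w^6/\ell^2).
\end{equation}

We now average over the blocks. Those with $M>N/2$ have $\ell=g/2$ and contribute $O(\eta^2)$ by (\ref{mom}). Exactly $M$ blocks share a given value of $M$, so their total weight is at most $M/N^2$. Hence those with $M\le\eta N$ contribute at most $\eta^2$. For the rest, $b\le M^2$ gives $w\le3$, and their contribution is
$$O\bigg(\sum_{\eta N<M\le N/2}\frac{M}{N^2}\,\frac{\eta^2N^2}{M^2}\bigg)=O(\zeta).$$
The singlet population is thus $1-O(\zeta)$. It stays constant once $\delta=0$, because then $H_n|\Psi^-\rangle=0$. By (\ref{tools}), $\varepsilon\ge1-O(\zeta)$.

\medskip
2. Next let the atoms start in $|-,-\rangle$. With probability $1-Q$ at least one mode is empty, and then the atoms stay in their ground states for any detunings. So $D\ge1-Q$ and $2|E|\le1-D\le Q$. Equation (\ref{neg}) gives
$$\varepsilon\le\sqrt{D^2+4|E|^2}-D\le\varepsilon_Q .$$

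The remaining probability is spread over the blocks with weights $p_{n+1}=Qp_n$. To approach the bound, we first let atom 1 absorb a photon pair. We hold atom 2 at the detuning $\Lambda=gN^2/\eta^3$ and sweep $\Delta_1=g\xi$ according to
\begin{equation}\label{flip}
\dot\xi=\eta g(1+\xi^2)^{3/4},\qquad-N/\eta\le\xi\le N/\eta .
\end{equation}
Since $\int_{-\infty}^\infty(1+\xi^2)^{-3/4}d\xi\le6$, this lasts at most $6/(\eta g)$.

In the frame rotating with $\Lambda\sigma_2^z/2$, the time integral of the coupling of atom 2 has norm at most $2g\sqrt b/\Lambda$. By (\ref{av}), dropping this coupling causes an error of at most
$$\frac{2g\sqrt b}{\Lambda}\Big[1+\frac6\eta\Big(\frac N\eta+3\sqrt b\Big)\Big]=O(\eta w).$$
What remains is the two-level Hamiltonian $g\xi\sigma^z/2+g\sqrt b\,\sigma^x$, whose gap exceeds $g\sqrt{1+\xi^2}$. For the sweep (\ref{flip}), the bound (\ref{ad}) is at most $\eta[1+6(\frac34+\frac74)]=16\eta$. At either end the eigenvectors differ from the bare states by $O(\eta\sqrt b/N)$, and the two bare states exchange their order. Thus $|-,-\rangle$ is carried into $|+,-\rangle$, up to a phase, with error $O(\eta w)$.

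We then apply (\ref{sweep}). The total time is at most $t_\eta$, and (\ref{miss}) still holds because $g/\ell\ge2$. The resulting state is $(1-Q)|-,-\rangle\langle-,-|+Q\rho'$, where $\rho'$ has singlet population $1-O(\zeta)$. Hence $A=O(\zeta)$, $D=1-Q+O(\zeta)$ and $2|E|=Q-O(\zeta)$, and (\ref{neg}) gives $\varepsilon=\varepsilon_Q-O(\zeta)$.

For modes of frequencies $\omega_1,\omega_2$ at temperature $T$ one has $Q=e^{-(\omega_1+\omega_2)/k_BT}$. The optimum (\ref{eQ}) therefore rises from $0$ to $1$ as the field is heated.

\medskip
3. If the atoms start in $|+,+\rangle$, we use (\ref{flip}) with the roles of the atoms exchanged, so that atom 2 emits a photon pair. The two-level coupling is now $g\sqrt a$, and $1\le a\le b$ in every populated block. So $|+,-\rangle$ is again reached with error $O(\eta w)$. The block weights are $p_{n-1}\le N^{-2}$, and this shift increases $b$ by at most a factor of $4$. The average in item 1 therefore applies, and $\varepsilon\ge1-O(\zeta)$. This completes the proof of (I).

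\medskip
4. Let each atom be excited independently with probability $\lambda$, and apply the sequence of item 2. The component $|-,-\rangle$ alone supplies a singlet population $(1-\lambda)^2Q-O(\zeta)$. By (\ref{tools}),
\begin{equation}
\varepsilon\ge2Q(1-\lambda)^2-1-O(\zeta).
\end{equation}
A sufficiently hot field thus entangles the atoms for every $\lambda<1-1/\sqrt2\approx0.29$. The threshold reported in Ref.~\cite{Bash}, at resonance and $\bar n_j=1$, was $0.09$.

\medskip
5. We turn to the one-photon process. By convexity it suffices to consider a pure product state of the atoms, possibly with coherence, and a Fock state $|n\rangle$. Extend the photon number $m$ to all integers and write $\hat a=\sum_m\sqrt{\max(m,0)}\,|m-1\rangle\langle m|$. Let $H'$ be the Hamiltonian obtained by replacing $\hat a$ with $\sqrt{n+1}\,S$, where $S=\sum_m|m-1\rangle\langle m|$.

Fourier transformation turns $S$ into multiplication by $e^{i\varphi}$. For each $\varphi$, $H'$ is a sum of one-atom terms. Under $H'$ the atoms therefore undergo a mixture of local unitaries, and they remain separable.

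Both Hamiltonians conserve $m+J_z$, so only transitions $m\leftrightarrow m-1$ with $n-1\le m\le n+2$ occur. For these, the matrix elements of $H$ and $H'$ differ by at most $2g/\sqrt{n+1}$. The contribution of each atom to $H-H'$ is a direct sum of off-diagonal $2\times2$ matrices. Hence $\|H-H'\|\le4g/\sqrt{n+1}$ on the invariant subspace in question, for any detunings. The two state vectors then differ by at most $4gt/\sqrt{n+1}$, so
$$\varepsilon\le16\,gt\,\langle(n+1)^{-1/2}\rangle .$$
The probability that $n+1\le x$ is at most $x/(1+\bar n)$. Comparison with the uniform distribution on $[0,1+\bar n]$ gives $\langle(n+1)^{-1/2}\rangle\le2/\sqrt{1+\bar n}$. This proves (II), and also $\mathcal E_{\rm one}=0$. In particular, no frequency tuning can remove the factor $\sqrt{\bar n}$ from the duration of the scheme of Ref.~\cite{ZG}.

\medskip
6. From now on the atoms are identical, $\Delta$ is constant and the initial state is incoherent. We first show that the nondegenerate process needs a detuning at high temperature. For $\Delta=0$, the matrix (\ref{block}) is obtained from $\sqrt{\Omega^2+v^2}\,J_x$ by a rotation through the angle $\arctan(v/\Omega)$ in the plane of $|+,+\rangle$ and $|-,-\rangle$. Its propagator is therefore always within $2v/\Omega$ of a local unitary. Now $v/\Omega\le M/b\le\sum_j(n_j+1)^{-1}$, and the shifted weights $p_{n\pm1}$ only lower the average of this sum. Consequently, at all times,
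\begin{equation}
\varepsilon\le8\sum_{j=1}^2\frac{\ln(1+\bar n_j)}{\bar n_j}.
\end{equation}
The resonant entanglement of Ref.~\cite{Bash} thus disappears as $T\to\infty$.

\medskip
7. For general $\Delta$, write
$$\Delta J_z+\Omega J_x=WJ_e,\qquad W=\sqrt{\Delta^2+\Omega^2},\qquad J_e=J_z\cos\vartheta+J_x\sin\vartheta .$$
In the frame rotating with $WJ_e$, the last term of (\ref{block}) has period $2\pi/W$ and mean value $-v\sin\vartheta\cos\vartheta\,(3J_e^2-\mathbf J^2)$. The time integral of its oscillating part has norm at most $2\pi v/W$. By (\ref{av}),
\begin{equation}\label{twist}
\Big\|e^{-iH_nt}-e^{-iWtJ_e}\,e^{i\gamma(3J_e^2-\mathbf J^2)/2}\Big\|\le\frac{2\pi v}{\Omega}(1+2vt),
\qquad\gamma=2vt\sin\vartheta\cos\vartheta .
\end{equation}

Take any sequence of parameters with $\bar n\to\infty$ and $t\le t_0$. Passing to a subsequence, we may assume that $t$ converges and that $\Delta/(g\bar n)\to K\in[-\infty,\infty]$. The variables $x_j=n_j/\bar n$ become independent exponential variables of mean $1$. Uniformly on compact sets with $x_j>0$,
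\begin{align*}
\Omega/(g\bar n)&\to2\sqrt{x_1x_2},& v/g&\to(x_1+x_2)/(2\sqrt{x_1x_2})&&\text{(nondegenerate)},\\
\Omega/(g\bar n)&\to2x,& v/g&\to2&&\text{(degenerate)}.
\end{align*}
In the second line we used $a=n(n-1)$ and $b=(n+1)(n+2)$. The error in (\ref{twist}) thus tends to zero in probability. If $t\to0$ or $K\in\{0,\pm\infty\}$, then $\gamma\to0$, the propagator becomes local and $\varepsilon\to0$. Otherwise put $z=\cos^2\vartheta$ and $y=1-z$. In the limit,
\begin{align}
z&=\frac{K^2}{K^2+4x_1x_2},&\gamma&=\tau(x_1+x_2)z,&\tau&=2gt/K&&\text{(nondegenerate)},\label{nd}\\
z&=\frac{K^2}{K^2+4x^2},&\gamma&=\tau xz,&\tau&=8gt/K&&\text{(degenerate)}.\label{dg}
\end{align}

The fast phases average out: $\langle h(x)e^{imWt}\rangle\to0$ for every bounded continuous $h$ and every integer $m\ne0$. To see this, raise the photon number of one mode by one. This changes the weights by $O(1/\bar n)$ in total variation, and it changes $Wt$ by $\psi(x)+o(1)$. Here $\psi=2gtx_2/\sqrt{K^2+4x_1x_2}$ or $\psi=4gtx/\sqrt{K^2+4x^2}$, respectively. Thus $\langle h\chi\,e^{imWt}\rangle\to0$ with $\chi=e^{im\psi}-1$. Since $\psi$ is analytic and not constant, $\chi\ne0$ almost everywhere. Replacing $h$ with $h\chi^*/(|\chi|^2+\nu)$ and letting $\nu\downarrow0$ proves the claim.

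We may therefore discard the coherences between different values of $J_e$. For the initial states $|+,+\rangle$ and $|-,-\rangle$, which lie in the triplet, this removes $\gamma$. It leaves an average of local rotations of a product state, so $\varepsilon\to0$. By convexity and symmetry, only the state $|+,-\rangle=(|\Psi^+\rangle+|\Psi^-\rangle)/\sqrt2$ needs further study.

According to (\ref{twist}), its final amplitudes on $|+,-\rangle$ and $|-,+\rangle$ are $(u+1)/2$ and $(u-1)/2$, where
$$u=ze^{-i\gamma}+ye^{i\gamma/2}\cos Wt .$$
Hence $\langle|u|^2\rangle\to\langle z^2+y^2/2\rangle$, while
$$A+D=\tfrac12\langle1-|u|^2\rangle,\qquad E=\tfrac14\langle|u|^2-1-2i\,{\rm Im}\,u\rangle .$$
The levels $J_e=\pm1$ are equally populated, so the mean spin vanishes in the limit and $A=D$. Equation (\ref{neg}) now gives the infinite-temperature negativity
\begin{equation}\label{lim}
\varepsilon_\infty=\sqrt{f^2+r^2}-r,\qquad f=\langle z\sin\gamma\rangle,\qquad r=\langle y-\tfrac34y^2\rangle .
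\end{equation}

Finally let $K\to\infty$ at fixed $\tau$, which is allowed because $t_0$ is arbitrary. Then $r\to0$. In the nondegenerate case $f\to{\rm Im}(1-i\tau)^{-2}=2\tau/(1+\tau^2)^2$, which equals $3\sqrt3/8$ at $\tau=1/\sqrt3$. In the degenerate case $f\to\tau/(1+\tau^2)$, which equals $1/2$ at $\tau=1$. These are the lower bounds in (\ref{rank}). Two modes do better here because $x_1+x_2$ has a smaller relative spread than $x$.

\medskip
8. It remains to bound (\ref{lim}) for the degenerate process at all $K$ and $\tau$. Put $k=|K|/2$, so that $y=x^2/(k^2+x^2)$, and let $Y=\langle y\rangle$. Clearly $|f|\le1-Y$. We need two integrals that are expressed through the tabulated sine and cosine integrals~\cite{AS}:
\begin{align*}
I_0&=\int_0^\infty\frac{e^{-x}\,dx}{1+x^2}={\rm Ci}(1)\sin1+\Big[\frac\pi2-{\rm Si}(1)\Big]\cos1=0.621\ldots,\\
I_1&=\int_0^\infty\frac{xe^{-x}\,dx}{1+x^2}=\Big[\frac\pi2-{\rm Si}(1)\Big]\sin1-{\rm Ci}(1)\cos1=0.343\ldots
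\end{align*}
For $k\le1$ we have $\varepsilon_\infty\le\langle z\rangle\le I_0$, which is below $(\sqrt{37}-1)/8=0.635\ldots$. So let $k\ge1$.

We first show that $r\ge Y/2$. One has
$$4r-2Y=\langle y(2-3y)\rangle=ke^{-\sqrt2k}\int_0^\infty e^{k(\sqrt2-\xi)}\,\frac{\xi^2(2-\xi^2)}{(1+\xi^2)^2}\,d\xi .$$
The last integral increases with $k$, so it suffices to check its sign at $k=1$. Let a prime denote $d/dx$. From $xz'=-2yz$ and an integration by parts, $2\langle yz\rangle=\langle z\rangle-\langle xz\rangle$. At $k=1$ this gives
$$\langle y(2-3y)\rangle=3\langle yz\rangle-Y=\tfrac32(I_0-I_1)-(1-I_0)>0.03 .$$

Next we show that $|f|\le5/8+Y/2$. By (\ref{dg}), $\gamma'=\tau z(1-2y)$. Also $\langle(1-i\gamma')e^{i\gamma}\rangle=1$, because the integrand is the derivative of $-e^{-x+i\gamma}$. Therefore
$$4\langle ze^{i\gamma}\rangle=\frac3{1-i\tau}
+\bigg\langle\frac{(1-4y)-i\tau(1-y)(1+6y)}{1-i\tau}\,e^{i\gamma}\bigg\rangle .$$
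Write $|\tau|=s/c$ with $s,c\ge0$ and $s^2+c^2=1$. Taking imaginary parts yields
\begin{equation}\label{fV}
4|f|\le3sc+\langle\sqrt V\rangle,\qquad V=c^2(1-4y)^2+s^2(1-y)^2(1+6y)^2 .
\end{equation}
With $q=1+2y$, expansion verifies the following relations on $0\le y\le1$:
\begin{align*}
(1-4y)^2&=q^2-12yz,\\
(1-y)^2(1+6y)^2&=q^2+\tfrac{15}2yz-\tfrac32y\,[z(1-5y)^2+5y^2+y^3]\le q^2+\tfrac{15}2yz,\\
\tfrac{15}2s^2-12c^2&=20(s-c)^2-\tfrac12(5s-8c)^2\le20(s-c)^2,\\
3q-20yz&=20y^2-14y+3>0 .
\end{align*}
Together they give
$$V\le q^2+20yz(s-c)^2\le q^2+3q(s-c)^2\le\big[q+\tfrac32(s-c)^2\big]^2=\big(q+\tfrac32-3sc\big)^2 .$$
Substitution into (\ref{fV}) yields $4|f|\le5/2+2Y$, as claimed.

Since (\ref{lim}) increases with $|f|$ and decreases with $r$, we conclude that
$$\varepsilon_\infty\le\sqrt{\min\Big\{\frac58+\frac Y2,\,1-Y\Big\}^2+\frac{Y^2}4}-\frac Y2 .$$
The right side increases for $Y\le1/4$ and decreases for $Y\ge1/4$. Its value at $Y=1/4$ is $(\sqrt{37}-1)/8$, which is less than $3\sqrt3/8=0.649\ldots$. This completes the proof of (III).

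\medskip
In summary, a two-mode thermal field of any temperature can bring two frequency-tuned atoms arbitrarily close to a Bell state, in a time set only by $g$ and the required accuracy. This includes two excited atoms, for which no entanglement was found at resonance. For ground-state atoms the optimum is exactly (\ref{eQ}), and heating improves it. A one-photon transition needs a time at least of order $\sqrt{\bar n}/g$. The advantage of the nondegenerate process, seen numerically for weak fields in Ref.~\cite{Bash}, becomes the strict ordering (\ref{rank}) at infinite temperature when each process is given its best constant detuning.

We have not determined $\mathcal E_{\rm deg}$ and $\mathcal E_{\rm nondeg}$ exactly, and we claim no ordering of the two two-photon processes under time-dependent tuning. The constants in (I) and (II) are not optimized. The required detunings grow with $\bar n$, so in a real system the rotating-wave approximation, Stark shifts and losses will limit the accessible temperatures.

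\begin{thebibliography}{99}
\bibitem{Kim} M.S. Kim, J. Lee, D. Ahn, P.L. Knight, Phys. Rev. A {\bf 65}, 040101 (2002).
\bibitem{Zhou} L. Zhou, H.S. Song, C. Li, J. Opt. B {\bf 4}, 425 (2002).
\bibitem{Bash} E.K. Bashkirov, Laser Phys. Lett. {\bf 3}, 145 (2006); arXiv:quant-ph/0508188.
\bibitem{Hu} Y.-H. Hu, M.-F. Fang, Commun. Theor. Phys. {\bf 54}, 421 (2010).
\bibitem{Dipole} E.K. Bashkirov, M.P. Stupatskaya, Laser Phys. {\bf 19}, 525 (2009); E.K. Bashkirov, M.S. Mastyugin, arXiv:1210.3685.
\bibitem{Zhang} B. Zhang, Opt. Commun. {\bf 283}, 4676 (2010).
\bibitem{Bash20} E.K. Bashkirov, Computer Optics {\bf 44}, 167 (2020).
\bibitem{ZG} S.-B. Zheng, G.-C. Guo, Phys. Rev. Lett. {\bf 85}, 2392 (2000).
\bibitem{SM} A. S{\o}rensen, K. M{\o}lmer, Phys. Rev. Lett. {\bf 82}, 1971 (1999).
\bibitem{Agusti} J. Agust\'i, C.M.F. Schneider, K.G. Fedorov, S. Filipp, P. Rabl, arXiv:2506.20742.
\bibitem{Ath} A. de Oliveira Junior, J. Son, J. Czartowski, N.H.Y. Ng, arXiv:2403.04842.
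\bibitem{Marr} C. Marr, A. Beige, G. Rempe, Phys. Rev. A {\bf 68}, 033817 (2003); arXiv:quant-ph/0305116.
\bibitem{AA} M. Ayyash, S. Ashhab, arXiv:2503.21089.
\bibitem{Peres} A. Peres, Phys. Rev. Lett. {\bf 77}, 1413 (1996).
\bibitem{Horodecki} M. Horodecki, P. Horodecki, R. Horodecki, Phys. Lett. A {\bf 223}, 1 (1996).
\bibitem{JRS} S. Jansen, M.-B. Ruskai, R. Seiler, J. Math. Phys. {\bf 48}, 102111 (2007); arXiv:quant-ph/0603175.
\bibitem{AS} M. Abramowitz, I.A. Stegun, \emph{Handbook of Mathematical Functions} (Dover, New York, 1972), Chap.~5.
\end{thebibliography}

\end{document}
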